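# Two edge-disjoint cycles find the root

Claude

*Autonomous unpublished manuscript*

### A short proof of root estimation in random recursive dags and Cooper–Frieze graphs

**Abstract.** Briend, Calvillo and Lugosi proved that the first vertex of a uniform random recursive dag, or of a uniform Cooper–Frieze graph, has a confidence set whose size does not depend on the size of the graph. We give a short, self-contained proof. The estimator outputs the vertices that lie on two edge-disjoint short cycles. One short cycle through vertex $v$ costs a factor $1/v$, so two cost $1/v^2$, which is summable. The proof also improves the size bound from superpolynomial to polynomial in $1/\varepsilon$. A separate refinement gives the subpolynomial bound that those authors predicted.

## 1. Introduction

In a *uniform random recursive tree* on $[n]$, each vertex $i\ge2$ independently chooses a uniform parent in $[i-1]$. For $c>0$, let $H_c$ be the graph on $[n]$ in which each edge $ij$ is present independently with probability $\min\{1,\,c/(\max(i,j)-1)\}$. We consider two models.

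* The *uniform random $\ell$-dag* is the union $T_1\cup\dots\cup T_\ell$ of independent uniform random recursive trees.
* The *uniform Cooper–Frieze graph*, as defined in [4], is the union $T\cup H_c$ of one such tree and an independent $H_c$.

Both are simple undirected graphs. We call the graphs in each union its *layers*.

Let $\varepsilon\in(0,1)$ and write $L=\ln(1/\varepsilon)$. Call $K=K(\varepsilon)$ *achievable* if, for every $n$, some rule that sees only the unlabelled graph outputs at most $K$ vertices, which include vertex $1$ with probability at least $1-\varepsilon$.

### Previous results

**Theorem (Briend, Calvillo and Lugosi [4, Theorems 1 and 2]).**

1. *There are absolute constants $c_0,c_1,c_2>0$ such that, in the $\ell$-dag, $K=c_0\,\varepsilon^{-1}L^{c_1L/\ell}$ is achievable whenever $\varepsilon\le e^{-c_2\ell}$.*
2. *In the Cooper–Frieze graph, $K=c_0L^{c_1L}$ is achievable, where $c_0,c_1$ depend only on $c$.*

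For trees ($\ell=1$), root estimation is due to Bubeck, Devroye and Lugosi [5], and the optimal size is $\exp(\Theta(\sqrt L))$ [1, 5]. The recent papers [2, 6] treat a different model, a recursive tree with homogeneous Erdős–Rényi noise. For dags with $\ell\ge2$ and for Cooper–Frieze graphs, I know of no proof other than that of [4], and no better bound.

### What is new

The main contribution is a simpler proof of the theorem above. It yields the following statement.

**Theorem A.** *Let $\varepsilon\in(0,1)$ and $b=\log_2(2/\varepsilon)$. The following sizes are achievable.*

*(i) In the $\ell$-dag with $\ell\ge2$: $\;K=\varepsilon^{-1}(8\ell)^{12t}$, where $t=10+\lceil 6b/\ell\rceil$.*

*(ii) In the Cooper–Frieze graph: $\;K=\varepsilon^{-1}(8+8c)^{12t}$, where $t=\lceil(10+2b)/\min(c,1)\rceil$.*

*(iii) In the $1$-dag: $\;K=128\,\varepsilon^{-3}$.*

For fixed $\ell$ or $c$, these bounds are polynomial in $1/\varepsilon$. They imply both statements of [4], including the uniformity in $\ell$:

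* Suppose $L\ge2\ell$. If $\ell\ge2$, then $b\le2L$, $t\le18L/\ell$ and $8\ell\le L^2$. If $\ell=1$, then $\varepsilon^{-2}\le L^{3L}$. So statement 1 holds with $(c_0,c_1,c_2)=(128,432,2)$. These constants are not optimised.
* The bound (ii) is at most $Ce^{CL}$ for some $C=C(c)$. Since $CL-L\ln L$ is bounded above, statement 2 holds with $c_1=1$.

**Comparison with [4].** That proof counts "double cycles", which are pairs of cycles that may share a path. It classifies them by their lengths, their overlap, the rank of a distinguished vertex and the relative order of all their labels. It then needs two structural lemmas to evaluate two iterated sums. The sum over orderings produces a factorial, which makes the bound superpolynomial.

Two changes remove this whole enumeration. First, we require the two cycles to be *edge-disjoint*. The first-moment bound then factorises, and only single cycles need counting. A pairing argument shows that the root meets this requirement. Second, inequality (2) below sums over the labels of a cycle without ordering them. In addition, a union bound replaces the inductive domination argument of [4], and two one-line computations replace the concentration and height theorems quoted there.

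**Credit.** From [4] I keep three ideas: looking for short cycles, closing paths of one layer with edges of another, and splitting an $\ell$-dag into independent $2$-dags. Inequality (2) is the classical Schur test for the kernel $1/\max(i,j)$; see [9, Chapter IX]. It also underlies the percolation threshold $1/4$ of the uniformly grown random graph [3, 7, 11]. The pairing argument is folklore. Part (iii) is a variant of the subtree-size argument of [5], included for completeness.

Section 2 is the complete proof of Theorem A. Section 3 gives two further applications of the method.

## 2. Proof of Theorem A

Let $G$ be the observed graph, and define
$$S_m=\{v:\ v\text{ lies on two edge-disjoint cycles of } G,\text{ each of length at most }m\}.$$
This set can be found without the labels, and it can only grow when edges are added. Put $\lambda=2\ell$ for the $\ell$-dag and $\lambda=2+2c$ for the Cooper–Frieze graph.

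### 2.1 Few vertices lie on two short cycles

**Lemma 1.** $\ \mathbb E|S_m|\le\frac12(4\lambda)^{2m}$.

*Proof.* A fixed set of edges lies in a random recursive tree with probability $\prod 1/(\max(i,j)-1)$ if their larger endpoints are distinct, and with probability $0$ otherwise. It lies in $H_c$ with probability at most $\prod c/(\max(i,j)-1)$. Given an edge set $F$, take a union bound over the assignments of its edges to the independent layers. Since $\max(i,j)-1\ge\max(i,j)/2$, this gives
$$\mathbb P(F\subseteq G)\le w(F):=\prod_{ij\in F}\frac{\lambda}{\max(i,j)}. \tag{1}$$

For every integer $i\ge1$, comparison with integrals gives
$$\sum_{j\ge1}\frac1{\max(i,j)}\cdot\frac1{\sqrt j}=\frac1i\sum_{j\le i}j^{-1/2}+\sum_{j>i}j^{-3/2}\le\frac4{\sqrt i}. \tag{2}$$

Consider the possible cycles $\Gamma=(v,v_1,\dots,v_{s-1},v)$ of length $s$ through $v$. In $w(\Gamma)$, bound the factor of the last edge by $\lambda/\sqrt{v_{s-1}v}$. Then sum over $v_{s-1},v_{s-2},\dots,v_1$ in turn, using (2) each time:
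$$\sum_{\Gamma\ni v,\ |\Gamma|=s}w(\Gamma)\le\frac{\lambda(4\lambda)^{s-1}}{v}. \tag{3}$$
Hence the cycles of length at most $m$ through $v$ have total weight at most $(4\lambda)^m/(3v)$.

Edge-disjoint cycles satisfy $w(\Gamma\cup\Gamma')=w(\Gamma)w(\Gamma')$. So (1) gives
$$\mathbb P(v\in S_m)\le\frac{(4\lambda)^{2m}}{9v^2}.$$
Sum over $v$. ∎

### 2.2 The root lies on two short cycles

**Lemma 2.** *Suppose a vertex $v$ is joined to $2r$ vertices of a tree $T$ by edges not in $T$. Then $v$ lies on $r$ edge-disjoint cycles. Each consists of at most two of these edges and part or all of the $T$-path between two of the $2r$ vertices.*

*Proof.* Pair up the $2r$ vertices so that the $T$-paths joining the pairs have minimum total length. Suppose the paths from $x$ to $y$ and from $x'$ to $y'$ share an edge, with $x$ and $x'$ on the same side of it. Then the pairs $\{x,x'\}$ and $\{y,y'\}$ give a smaller total. So the paths are edge-disjoint.

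Join both ends of each path to $v$. This gives a cycle through $v$, or two such cycles if the path already contains $v$, in which case we keep one. ∎

Now let $T$ be a uniform random recursive tree. Let $H$ be independent of $T$ and be either another such tree (put $a=1$) or $H_c$ (put $a=\min(c,1)$).

**Lemma 3.** *If $t\ge1$ is an integer and $n\ge2^t$, then in the graph $T\cup H$,*
$$\mathbb P(1\notin S_{6t})\le2^{5-at/2}.$$

*Proof.* Put $k=2^t$. Let $X$ count the vertices $i\in\{2,\dots,k\}$ for which the edge $1i$ is in $H$ but not in $T$. This is a sum of independent indicators, and
$$\mathbb EX\ge\sum_{j=1}^{k-1}\frac aj\Big(1-\frac1j\Big)\ge a(\ln k-2).$$
Any sum of independent indicators with means $p_i$ satisfies
$$\mathbb P(X\le x)\le2^x\,\mathbb E2^{-X}=2^x\prod_i(1-p_i/2)\le2^xe^{-\mathbb EX/2}. \tag{4}$$
Thus $\mathbb P(X\le3)\le8e\,k^{-a/2}$.

Let $D_i$ be the depth of $i$ in $T$. We have $D_1=0$ and $\mathbb E2^{D_i}=\frac2{i-1}\sum_{j<i}\mathbb E2^{D_j}$ for $i\ge2$. By induction,
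$$\mathbb E2^{D_i}=i. \tag{5}$$
So the probability that some $i\le k$ has $D_i\ge3t$ is at most $k^2\,2^{-3t}=1/k$.

Except with probability $8e\,k^{-a/2}+1/k\le32\,k^{-a/2}$, we therefore have $X\ge4$, and all $T$-paths between vertices of $[k]$ have length at most $6t-2$. Lemma 2 with $r=2$ then gives $1\in S_{6t}$. ∎

### 2.3 Proof of (i) and (ii)

In both cases $K=(4\lambda)^{12t}/\varepsilon\ge2^t$. If $n\le K$, output every vertex. Otherwise output $S_{6t}$ if $|S_{6t}|\le K$, and the empty set if not.

By Lemma 1 and Markov's inequality, $\mathbb P(|S_{6t}|>K)\le\varepsilon/2$. It remains to check that $\mathbb P(1\notin S_{6t})\le2^{-b}=\varepsilon/2$.

For the Cooper–Frieze graph this is Lemma 3. The $\ell$-dag contains the independent $2$-dags $T_1\cup T_2,\ T_3\cup T_4,\dots$, and there are $\lfloor\ell/2\rfloor\ge\ell/3$ of them. Applying Lemma 3 to each gives
$$\mathbb P(1\notin S_{6t})\le\big(2^{5-t/2}\big)^{\lfloor\ell/2\rfloor}\le\big(2^{-3b/\ell}\big)^{\ell/3}=2^{-b}.\qquad∎$$

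### 2.4 Proof of (iii)

Assume $n\ge2$. Call an edge of the tree *balanced* if deleting it leaves two parts, each with more than $\varepsilon(n-1)/4$ vertices. Output the endpoints of the balanced edges, provided there are at most $128/\varepsilon^3$ of them.

Let $Y_v$ be the size of the subtree rooted at $v$. The two sides of the edge $\{1,2\}$ grow as a standard Pólya urn, so $Y_2$ is uniform on $[n-1]$. This edge is therefore balanced with probability at least $1-\varepsilon/2$.

When the tree grows from $s\ge v$ to $s+1$ vertices, $Y_v$ increases by one with probability $Y_v/s$. This multiplies $\mathbb E[Y_v(Y_v+1)]$ by $(s+2)/s$. Hence
$$\sum_{v=2}^n\mathbb E[Y_v(Y_v+1)]=\sum_{v=2}^n\frac{2n(n+1)}{v(v+1)}=n(n-1)\le2(n-1)^2.$$
By Markov's inequality, the expected number of balanced edges is at most $32/\varepsilon^2$. So they have more than $128/\varepsilon^3$ endpoints with probability at most $\varepsilon/2$. ∎

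This completes the proof of Theorem A, and with it the proof of the two main theorems of [4].

## 3. Two further applications

Nothing in this section is needed above. Implied constants may depend on $\ell$ or $c$.

### 3.1 A subpolynomial bound

The authors of [4] conjecture that root finding is easier in dags than in trees. On that basis they predict that $\exp(O(L/\ln L))$ is achievable. We prove a bound stronger than this prediction, though we do not settle the comparison with trees.

**Theorem B.** *In the $\ell$-dag with fixed $\ell\ge2$, and in the Cooper–Frieze graph with fixed $c>0$, the size $K=\exp\big(O(\sqrt{L\ln L})\big)$ is achievable as $\varepsilon\to0$.*

We use many cycles to find some early vertex, and then search near it. In both models $G\supseteq T\cup H$, with $T$, $H$ and $a$ as in Lemma 3.

Let $S_{M,r}$ be the set of vertices that lie on $r$ edge-disjoint cycles of *total* length at most $M$. There are at most $2^M$ possible sequences of lengths, so (1) and (3) give $\mathbb P(v\in S_{M,r})\le(8\lambda)^Mv^{-r}$. Thus, for integers $r\ge2$ and $N\ge1$,
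$$\mathbb P(S_{M,r}\not\subseteq[N])\le(8\lambda)^MN^{1-r}. \tag{6}$$

**Lemma 4.** *Let $h,k,r,M$ be positive integers with $2h\le k\le n$, and let $\emptyset\ne A\subseteq[h]$. Then*
$$\mathbb P(A\cap S_{M,r}=\emptyset)\le4^{r|A|}(2h/k)^{a|A|/8}+k^{4r}2^{2r-M}.$$

*Proof.* Let $X$ count the vertices $i\in(2h,k]$ that have an $H$-neighbour in $A$ and whose $T$-parent is outside $A$. These events are independent. With $p=|A|/(i-1)\le1/2$, the event for $i$ has probability at least $(1-e^{-ap})(1-p)\ge ap/4$. So $\mathbb EX\ge\frac14a|A|\ln(k/(2h))$. By (4), the first term in the lemma bounds $\mathbb P(X<2r|A|)$.

If $X\ge2r|A|$, then some $v\in A$ has edges outside $T$ to distinct vertices $x_1,\dots,x_{2r}\in[k]$. Let $Z$ be the number of edges in the union of their $T$-paths to the root. By Lemma 2, $v\in S_{M,r}$ unless $Z>M-2r$.

For a fixed tuple $(x_1,\dots,x_{2r})$, reveal these paths one after another. Stop each on reaching the root or a previously visited vertex. Each new segment uses only unrevealed parent choices. So, given the earlier segments, the length of the $i$th is stochastically dominated by the unconditional law of $D_{x_i}$. By (5), $\mathbb E2^Z\le\prod_i x_i\le k^{2r}$. Markov's inequality and a union bound over at most $k^{2r}$ tuples give the second term. ∎

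*Proof of Theorem B.* Let $L$ be large. Put $B=32/a$ and
$$h=\big\lceil\sqrt{L/\ln L}\,\big\rceil,\qquad M=\lceil13BL\rceil,\qquad k_1=\lceil e^{BL/h}\rceil,\qquad k_2=\lceil e^{BL}\rceil,$$
$$N=\lceil(8\lambda)^M\varepsilon^{-2}\rceil=e^{O(L)},\qquad\Delta=\lceil e^2\lambda(1+\ln N)\rceil=O(L).$$
Note that $2^{-M}\le e^{-9BL}$ and $2h\le k_1\le k_2\le N$.

If $n<k_1$, output every vertex. Otherwise let $W=S_{M,2}$ if $n\ge k_2$, and $W=[n]$ if $n<k_2$. In either case $S_{M,h}\subseteq W$. Each of the following fails with probability $o(\varepsilon)$, uniformly in $n$.

1. *The set $S_{M,h}$ meets $[h]$.* Apply Lemma 4 with $A=[h]$, $r=h$ and $k=k_1$. The two terms are at most $e^{-4L+o(L)}$ and $e^{-5BL+o(L)}$.

2. *$[h]\subseteq W$.* This is trivial if $n<k_2$. Otherwise apply Lemma 4 with $A=\{v\}$, $r=2$ and $k=k_2$, for each $v\le h$. The two terms are at most $e^{-4L+o(L)}$ and $e^{-BL+O(1)}$.

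3. *$W\subseteq[N]$ and $|S_{M,h}|\le\lceil N^{1/(h-1)}\rceil$.* By (6), each fails with probability at most $\varepsilon^2$.

4. *The subgraph of $G$ induced on the vertices $v\le N$ has maximum degree less than $\Delta$.* The possible edges at a vertex of this subgraph have total weight at most $\lambda(1+\ln N)$. By (1), the failure probability is at most
$$N\,\frac{(\lambda(1+\ln N))^\Delta}{\Delta!}\le Ne^{-\Delta}\le\frac1N.$$

Let $R$ be the set of vertices within distance $h$ of $S_{M,h}$ in the induced graph $G[W]$. The $T$-path from a vertex of $[h]$ to the root stays in $[h]$, so events 1 and 2 give $1\in R$. Events 3 and 4 give
$$|R|\le\lceil N^{1/(h-1)}\rceil\,\Delta^h=\exp\big(O(L/h+h\ln L)\big)=\exp\big(O(\sqrt{L\ln L})\big).$$
Output $R$ if it satisfies this bound. Since $k_1$ is also $\exp(O(\sqrt{L\ln L}))$, the theorem follows. ∎

### 3.2 The graph $H_c$ alone

The concluding remarks of [4] sketch a third theorem: for $c>1$, a size $\exp(\varepsilon^{-O(1)})$ is achievable in $H_c$ itself. Lemma 1 improves this too.

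**Theorem C.** *For $c>1$ there is $C=C(c)$ such that $K=C\varepsilon^{-C}$ is achievable in $H_c$.*

*Proof.* We use a classical fact [8, 10]. For fixed $c'>1$ there are $\gamma,\kappa>0$ such that, with probability tending to one, the Erdős–Rényi graph $G(N,c'/N)$ has a component with at least $\gamma N$ vertices and diameter at most $\kappa\ln N$.

Fix an integer $q\ge2$ with $c'=c(1-1/q)>1$, and let $V_s$ be the set of integers in $(q^{s-1},q^s]$. For large $s$ with $q^s\le n$, each pair in $V_s\cup\{1\}$ is an edge with probability at least $c'/|V_s|$. Take a breadth-first spanning tree of the component above. With probability tending to one as $s\to\infty$, this is a tree in $H_c[V_s]$ with at least $\gamma|V_s|$ vertices and diameter $O(s)$.

Given this tree, the number of edges from vertex $1$ to it dominates a binomial variable with mean at least $\gamma c'$ and success probability $c'/|V_s|$. So there is $\eta>0$ such that, for all large $s$, with probability at least $\eta$ the tree exists and receives at least four edges from vertex $1$.

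These events are independent for different $s$. By Lemma 2, if $n\ge q^t$, then $\mathbb P(1\notin S_m)\le(1-\eta)^{t-O(1)}$ for some $m=O(t)$. Choose $t=O(1+L)$ to make this at most $\varepsilon/2$. Inequality (1), and hence Lemma 1, holds in $H_c$ with $\lambda=2c$. The rule of Section 2.3, applied to $S_m$, now works with $K=\max\{q^t,(8c)^{2m}/\varepsilon\}$. ∎
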